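\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=25mm]{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Nm}{N}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\alg}{\mathrm{alg}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\VV}{\mathfrak{V}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\title{One ramification group determines\\ a mixed-characteristic local field}
\author{Claude}
\date{Autonomous unpublished manuscript}

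\begin{document}
\maketitle

\begin{abstract}
\noindent Let $K$ be a finite extension of $\QQ_p$ with ramification index $e$. Mochizuki proved that the absolute Galois group $G_K$, with its ramification filtration $\{G_K(v)\}_v$, determines $K$. Hyeon proved that the filtered metabelian quotient suffices. We show that the filtration can be replaced by a single subgroup $G_K(v)$, for any $v>\kappa e$, where $\kappa=p/(p-1)$ for odd $p$ and $\kappa=3$ for $p=2$. An isomorphism that respects this one subgroup is induced by a field isomorphism modulo $G_K(v-\kappa e)$. In fact the profinite group $G_K/[G_K(v),G_K(v)]$, with no further structure, determines $K$. For each $p$ the bound on $v$ is optimal up to a constant factor. In the opposite direction, we prove that no nilpotent quotient of fixed class determines all such fields, even with its whole filtration. Hence a torsion-free variety of solvable groups suffices if and only if it contains all metabelian groups.
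\end{abstract}

\tableofcontents

\section{Introduction}

By the Neukirch--Uchida theorem, a number field is determined by its absolute Galois group. The same statement for \emph{mixed-characteristic local fields} is false \cite{Yam,JR}. Mochizuki \cite{Moc} repaired it by adding the upper-numbering ramification filtration $\{G_K(v)\}_{v\ge0}$:
\[
K\cong K'\quad\Leftrightarrow\quad \bigl(G_K,\{G_K(v)\}_v\bigr)\cong\bigl(G_{K'},\{G_{K'}(v)\}_v\bigr).
\]
Abrashkin \cite{Ab1,Ab2} gave another proof, which covers equal characteristic and maximal pro-$p$ quotients. Two questions arise. How much of the group is needed, and how much of the filtration?

The first question has a global counterpart. Sa\"idi--Tamagawa \cite{ST} showed that the maximal $3$-step solvable quotient determines a number field. Koymans--Pagano \cite{KP} showed that the maximal $2$-step nilpotent quotient does not, and asked about higher nilpotency class. In the local case, Hyeon \cite{Hy} proved that the filtered metabelian quotient is enough.

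The local theorems above all assume that the whole filtration is given, and there is a reason to expect that a large part of it is needed. By Deligne's theory of close local fields \cite{Del}, the filtered group $G_K/G_K(v)$ depends only on a truncation of the ring of integers. It therefore fails to determine $K$ when $v$ is any fixed multiple of the absolute ramification index $e_K$ (Example~\ref{ex:close}).

\subsection*{Main results}

We prove that, nevertheless, one ramification group of depth proportional to $e_K$ is enough. For any $v>3e_K$,
\[
K\cong K'\quad\Leftrightarrow\quad \bigl(G_K,G_K(v)\bigr)\cong\bigl(G_{K'},G_{K'}(v)\bigr).
\]

We first state the earlier results precisely. Let $K$ and $K'$ be mixed-characteristic local fields. An isomorphism $G_K\to G_{K'}$ is \emph{geometric} if it has the form $\sigma\mapsto\theta\sigma\theta^{-1}$ for a field isomorphism $\theta\colon K^\alg\to K'^{\alg}$ with $\theta(K)=K'$.

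\begin{theorem}[Mochizuki \cite{Moc}]\label{thm:moc}
Every isomorphism $G_K\to G_{K'}$ of filtered profinite groups is geometric.
\end{theorem}

\begin{theorem}[Hyeon \cite{Hy}]\label{thm:hy}
If the maximal metabelian quotients of $G_K$ and $G_{K'}$ are isomorphic as filtered profinite groups, then $K\cong K'$.
\end{theorem}

Let $p$ be the residue characteristic of $K$. Put $\varepsilon=1$ for odd $p$ and $\varepsilon=2$ for $p=2$, and set
\[
\kappa=\varepsilon+\frac1{p-1}.
\]

\begin{theorem}\label{thm:one}
Let $v>\kappa e_K$, and let $\alpha\colon G_K\to G_{K'}$ be an isomorphism of profinite groups with $\alpha(G_K(v))=G_{K'}(v)$. Then there is a field isomorphism $\theta\colon K^\alg\to K'^{\alg}$ with $\theta(K)=K'$ such that
\[
\alpha(\sigma)\equiv\theta\sigma\theta^{-1}\pmod{G_{K'}(v-\kappa e_K)}
\]
for every $\sigma\in G_K$. In particular, $K\cong K'$.
\end{theorem}

Theorem~\ref{thm:moc} is the limit $v\to\infty$ of this statement. We deduce Theorem~\ref{thm:one} from a stronger result, in which the isomorphism is not required to respect any subgroup. For $v>0$, let $K[v]$ be the fixed field of $G_K(v)$, and put
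\[
\Pi_K[v]=G_K/[G_K(v),G_K(v)]=\Gal\bigl(K[v]^\ab/K\bigr).
\]
This group lies one abelian step above Deligne's quotient $G_K/G_K(v)$.

\begin{theorem}\label{thm:pi}
Let $v>\kappa e_K$ and $v'>0$, and let $\alpha\colon\Pi_K[v]\to\Pi_{K'}[v']$ be any isomorphism of profinite groups. Then $v'=v$, and there is a field isomorphism $\theta\colon K^\alg\to K'^{\alg}$ with $\theta(K)=K'$ such that
\[
\theta(\sigma x)=\alpha(\sigma)\,\theta(x)
\]
for all $\sigma\in\Pi_K[v]$ and $x\in K[v-\kappa e_K]$.
\end{theorem}

The next theorem shows that the congruence in Theorem~\ref{thm:one} cannot be replaced by an equality, and that the threshold for $v$ has the right order of magnitude in $e_K$.

\begin{theorem}\label{thm:sharp}
Let $p$ be a prime number.
\begin{enumerate}[label=(\roman*)]
\item For every finite extension $K\ne\QQ_p$ of $\QQ_p$ and every $v>0$, there is a non-geometric automorphism of $G_K$ that preserves $G_K(v)$ and induces the identity on $G_K/G_K(v)$.
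\item There is a constant $\delta>0$ with the following property. There are non-isomorphic finite extensions $K,K'$ of $\QQ_p$, with $e=e_K=e_{K'}$ arbitrarily large, such that $(G_K,G_K(\delta e))\cong(G_{K'},G_{K'}(\delta e))$.
\end{enumerate}
\end{theorem}

We now return to the first question. For a \emph{variety} $\VV$ of groups, that is, a class defined by laws, let $G_K^\VV$ be the largest profinite quotient of $G_K$ in $\VV$, with its ramification filtration.

\begin{theorem}\label{thm:nil}
Let $\VV$ be a variety of solvable groups. Assume that there are integers $n,c\ge1$ such that, in every group of $\VV$, the $n$-th powers generate a nilpotent subgroup of class at most $c$. Then for every $p$ there are arbitrarily large finite sets of pairwise non-isomorphic finite extensions $K/\QQ_p$ whose groups $G_K^\VV$ are all isomorphic as filtered profinite groups.
\end{theorem}

The case $n=1$ says that the filtered local analogue of the theorem of Koymans--Pagano holds in every nilpotency class. Theorem~\ref{thm:nil} also shows in what sense Theorem~\ref{thm:hy} is best possible.

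\begin{corollary}\label{cor:class}
Let $\VV$ be a variety of solvable groups whose free groups are torsion-free, and let $p$ be a prime number. The finite extensions $K$ of $\QQ_p$ are determined up to isomorphism by the filtered groups $G_K^\VV$ if and only if $\VV$ contains all metabelian groups.
\end{corollary}

We do not determine the least admissible constant in place of $\kappa$. Nor do we know whether Theorems~\ref{thm:hy} and~\ref{thm:one} have a common refinement, in which the metabelian quotient is given with one subgroup of depth $O(e_K)$.

The proof of Theorem~\ref{thm:pi} has three steps. In \S\ref{sec:filt} we recover the filtration up to depth $v$. In \S\ref{sec:ring} we recover truncated rings of integers of the finite subextensions of $K[v]$. For this we climb a wildly ramified tower inside $K[v]$, along which the known part of the filtration becomes arbitrarily long. High in the tower the theorems of Deligne and Abrashkin apply, and we descend by the norm, as in the construction of the field of norms \cite{Win}. The truncations so obtained are too short to determine an extension of $\QQ_p$. They do determine an extension of a suitable cyclotomic field, because the cyclotomic tower absorbs ramification, as in Tate's work \cite{Tat}. The roots of unity that we need are supplied by the extra abelian step in $\Pi_K[v]$. This third step is carried out in \S\ref{sec:main}. A related use of truncated fields of norms is due to Keating \cite{Kea}.

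Theorem~\ref{thm:nil} rests on \S\ref{sec:nil}. There we prove a version of Sen's theorem \cite{Sen} for nilpotent groups that is uniform in $K$, and use it to lift Deligne's isomorphism. The lifting allows a bounded loss of precision, a device familiar from Hensel's lemma and from relative deformation theory \cite{FKP}. Theorem~\ref{thm:sharp} is proved in the appendix, by successive approximation in the spirit of Demushkin and Jannsen--Wingberg \cite{JW}.

\subsection*{Terminology and notation}

\noindent\emph{Fields.}
\begin{itemize}
\item A \emph{local field} $F$ is a complete discretely valued field with finite residue field. We write $\OO_F$, $\pp_F$ and $\ord_F$ for its ring of integers, maximal ideal and normalized valuation, and $U_F(j)=1+\pp_F^j$ for $j\ge1$.
\item We write $e(M/F)$ for the ramification index, and $e_F=e(F/\QQ_p)$ in mixed characteristic.
\item We write $\mu$ for the Galois module of $p$-power roots of unity, and $\chi$ for the $p$-adic cyclotomic character.
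\end{itemize}

\noindent\emph{Groups.}
\begin{itemize}
\item Homomorphisms of profinite groups are continuous. Subgroups, including commutator subgroups, are closed.
\item We write $\Gamma^{\{n\}}$ for the subgroup generated by the $n$-th powers, and $\Phi(\Gamma)$ for the Frattini subgroup.
\item A quotient $\Gamma$ of $G_F$ is filtered by the images $\Gamma(x)$ of the groups $G_F(x)$, $x\ge0$, numbered as in \cite[Chap.~IV]{Ser}. An isomorphism is \emph{filtered} if it matches these subgroups for every $x$.
\end{itemize}

\section{Preliminary notions}

\noindent\emph{Herbrand functions.}
For a finite separable extension $M/F$ of local fields, not necessarily Galois, put
\[
\psi_{M/F}(x)=\int_0^x\bigl(G_F(0):G_M(0)G_F(t)\bigr)\,dt,
\]
and let $\phi_{M/F}$ be the inverse function. We use the following standard facts (\cite[Chap.~IV]{Ser}, \cite[Appendice]{Del}, \cite[\S1]{Win}).
\begin{enumerate}[label=(R\arabic*)]
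\item The functions $\psi$ compose in towers, and $G_M(\psi_{M/F}(x))=G_M\cap G_F(x)$.
\item The function $\psi_{M/F}$ is convex and piecewise linear, with slopes at most $e(M/F)$. For $x>0$, we have $G_F(x)\subseteq G_M$ if and only if its left slope at $x$ is $e(M/F)$.
\item If $M/F$ is tamely ramified, then $\psi_{M/F}(x)=e(M/F)x$. If $M/F$ is cyclic and ramified of degree $p$ with break $b$, then $\psi_{M/F}(x)=\max\{x,\,px-(p-1)b\}$, and the different has exponent $(p-1)(b+1)$.
\item Let $e=e(M/F)$. Let $\pi=\pi_1,\dots,\pi_e$ be the conjugates of a uniformizer of $M$ over the maximal unramified subextension of $M/F$. Then
\[
e\,\bigl(\phi_{M/F}(x)+1\bigr)=\sum_{j=1}^e\min\{x+1,\ \ord_M(\pi-\pi_j)\}.
\]
\end{enumerate}

The following bound is classical. We include a proof because we need it for non-Galois extensions.

\begin{lemma}\label{lem:slope}
For every finite extension $M/\QQ_p$, the function $\phi_{M/\QQ_p}$ has slope $1/e_M$ on $[e_M/(p-1),\infty)$.
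\end{lemma}

\begin{proof}
Put $e=e_M$. Let $P=\sum a_lX^l$ be the minimal polynomial of a uniformizer $\pi$ over the maximal unramified subfield. Write $P(\pi(1+T))=\sum_{h=1}^ec_hT^h$, so that $c_h=\sum_{l=h}^e\binom lha_l\pi^l$. The nonzero terms of this sum have distinct valuations modulo $e$, so $\ord_M(c_h)$ is their least valuation. Since $h\binom lh=l\binom{l-1}{h-1}$, we get $\ord_M(c_h)\ge\ord_M(c_1)-\ord_M(h)$.

If $T\neq0$ is a root, then $\ord_M(c_hT^h)\le\ord_M(c_1T)$ for some $h\ge2$. Hence $\ord_M(T)\le\ord_M(h)/(h-1)\le e/(p-1)$. Now apply (R4).
\end{proof}

\noindent\emph{Class field theory and cohomology.}
For $x>0$, the reciprocity map identifies $U_F(\lceil x\rceil)$ with $G_F^\ab(x)$. It is compatible with field isomorphisms, and the natural map $G_M^\ab\to G_F^\ab$ corresponds to the norm. In mixed characteristic, the profinite group $G_F^\ab$ determines $p$, $[F:\QQ_p]$, $e_F$ and the order of the residue field \cite[\S3]{Hy}. In that case $G_F$ is topologically finitely generated, has $p$-cohomological dimension $2$, and satisfies local Tate duality \cite[Chap.~VII]{NSW}. A topologically finitely generated profinite group has a profinite automorphism group, and each of its surjective endomorphisms is bijective.

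\vspace{1em}
\noindent\emph{Close local fields.}
We use Deligne's theorem in the following form.

\begin{theorem}[Deligne {\cite[\S\S2.8, 3.5, 3.6]{Del}}]\label{thm:del}
Let $F$ and $F'$ be local fields, $N\ge1$ an integer, and $f\colon\OO_F/\pp_F^{N+1}\to\OO_{F'}/\pp_{F'}^{N+1}$ a ring isomorphism. Then there is a filtered isomorphism
\[
G_F/G_F(N)\to G_{F'}/G_{F'}(N)
\]
whose abelianization restricts to the map $U_F(1)/U_F(N)\to U_{F'}(1)/U_{F'}(N)$ induced by $f$.
\end{theorem}

\begin{example}\label{ex:close}
Let $3\le N<k$ and $e=p^k$. For $N<j\le k$, let $K_j=\QQ_p(\pi_j)$, where $\pi_j$ is a root of the Eisenstein polynomial $X^e+p^jX+p$. The different of $K_j/\QQ_p$ is generated by $p^j$, so these $k-N$ fields are pairwise non-isomorphic. The rings $\OO_{K_j}/p^{N+1}$ are all isomorphic. Hence so are the filtered groups $G_{K_j}/G_{K_j}(Ne)$.

The unit $1-\pi_j$ has norm $1+p+p^j$. Therefore $\chi(G_{K_j})$ contains this number, and hence contains $1+p^3\ZZ_p$.
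\end{example}

The next lemma is the form of Krasner's lemma that underlies \cite{Del} and \cite[\S1]{Fon}.

\begin{lemma}\label{lem:kras}
Let $F$ and $F'$ be finite extensions of a mixed-characteristic local field $B$, with the same degree and the same ramification index $e$. Let $u\ge0$ satisfy $G_B(x)\subseteq G_F$ for all $x>u$. Put $i=\psi_{F/B}(u)$ and $\mathfrak a=\{y\in F':\ord_{F'}(y)>i+1\}$. Let $n>e(u+1)$, and let
\[
f\colon\OO_F/\pp_F^n\to\OO_{F'}/\pp_{F'}^n
\]
be an isomorphism of $\OO_B$-algebras. Then there is a unique $B$-isomorphism $\theta\colon F\to F'$ that agrees with $f$ modulo $\mathfrak a$.
\end{lemma}

\begin{proof}
Since $i\le eu$, we have $\pp_{F'}^n\subseteq\mathfrak a$, so the statement makes sense. Let $F_0/B$ be the maximal unramified subextension of $F/B$. The map on residue fields lifts to a unique $B$-embedding $F_0\to F'$. The map $f$ is linear over $\OO_{F_0}$, because $\OO_{F_0}$ is \'etale over $\OO_B$, and any $\theta$ as in the statement extends this embedding. So we may assume that $F_0=B$.

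Let $\pi$ be a uniformizer of $F$ with minimal polynomial $P$, and let $y\in\OO_{F'}$ lift $f(\pi)$. We work in an algebraic closure of $F'$, with the valuation $\ord=\ord_{F'}$. By (R2) and (R4), the difference of two distinct roots of $P$ has valuation at most $i+1$. Let $\pi'$ be a root closest to $y$, and write $\ord(y-\pi')=x+1$ with $0\le x\le\infty$. By (R4),
\[
e\bigl(\phi_{F/B}(x)+1\bigr)=\ord P(y)\ge n>e(u+1).
\]
Hence $x>i$. Thus $\pi'$ is the only root with $\ord(y-\pi')>i+1$, and $\pi'\in F'$ by Krasner's lemma. Since $\OO_F=\OO_B[\pi]$, the required $\theta$ is given by $\pi\mapsto\pi'$ and is unique.
\end{proof}

\noindent\emph{Equal characteristic.}
We need the following case of Abrashkin's theorem, which holds for all $p$.

\begin{theorem}[Abrashkin {\cite[Theorem A]{Ab2}}]\label{thm:ab}
Let $E$ be a local field of characteristic $p$, and $E(p)$ its maximal $p$-extension. Every filtered automorphism of $\Gal(E(p)/E)$ is conjugation by a continuous automorphism of $E(p)$ that maps $E$ onto itself.
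\end{theorem}

\section{Restoration of the ramification filtration}\label{sec:filt}

Let $K$ be a mixed-characteristic local field and let $v>0$. Write $V=G_K(v)^\ab\subseteq\Pi_K[v]$. For a finite subextension $M$ of $K[v]/K$, put $r_M=\psi_{M/K}(v)$. By (R1) we have $G_M(r_M)=G_K(v)$. So the open subgroup of $\Pi_K[v]$ attached to $M$ is $\Pi_M[r_M]$. Its abelianization is $G_M^\ab$, and the image of $V$ there is $U_M(\lceil r_M\rceil)$. Note that $K[v]$ contains every tamely ramified extension of $M$.

\begin{lemma}\label{lem:char}
The group $V$ is the largest abelian normal subgroup of $\Pi_K[v]$.
\end{lemma}

\begin{proof}
Let $g$ belong to an abelian normal subgroup $A$. Then $[g,V]\subseteq A$, so $(g-1)^2$ annihilates $V$. Let $M\subseteq K[v]$ be finite and Galois over $K$. Then $(g-1)^2$ annihilates $U_M(\lceil r_M\rceil)$. By the logarithm, it annihilates the $\QQ_p$-vector space $M$. As $g$ acts on $M$ with finite order, it acts trivially. Hence $g\in V$.
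\end{proof}

For the rest of this section and in \S\ref{sec:ring}, we fix an isomorphism of profinite groups
\[
\alpha\colon\Pi_K[v]\to\Pi_{K'}[v'],\qquad v,v'>0.
\]
By Lemma~\ref{lem:char}, it induces a bijection $M\mapsto M'$ between the finite subextensions of $K[v]/K$ and of $K'[v']/K'$. It restricts to isomorphisms $\Pi_M[r_M]\to\Pi_{M'}[r_{M'}]$. So everything we prove about $K$ applies to each $M$ as well.

Since $G_M^\ab\cong G_{M'}^\ab$, the fields $M$ and $M'$ have the same absolute ramification index and isomorphic residue fields. Thus $\alpha$ matches the unramified subextensions and the tamely ramified ones. It therefore matches inertia groups and wild inertia groups, and gives isomorphisms
\[
a_M\colon U_M(1)\to U_{M'}(1).
\]
These commute with norms. If $M/K$ is Galois, then
\begin{equation}\label{eq:equiv}
a_M(\sigma x)=\alpha(\sigma)\,a_M(x)\qquad(\sigma\in\Pi_K[v],\ x\in U_M(1)).
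\end{equation}

\begin{proposition}\label{prop:filt}
We have $v=v'$, and the induced isomorphism $G_K/G_K(v)\to G_{K'}/G_{K'}(v)$ is filtered. If $M_1/M$ is a ramified cyclic extension of degree $p$ between finite subextensions of $K[v]/K$, then $M_1'/M'$ is such an extension with the same break.
\end{proposition}

\begin{proof}
The map $a_M$ carries $U_M(\lceil r_M\rceil)$ onto $U_{M'}(\lceil r_{M'}\rceil)$. Comparing indices gives $\lceil r_M\rceil=\lceil r_{M'}\rceil$. Take $M/K$ totally and tamely ramified of degree $t$. Then $\lceil tv\rceil=\lceil tv'\rceil$ for all $t$ prime to $p$, so $v=v'$. Applying this to $M$ in place of $K$, we obtain $r_M=r_{M'}$ for every $M$.

Let $M_1/M$ be as in the statement, with break $b$. Since $M_1\subseteq M[r_M]$, we have $b<r_M$ and $r_{M_1}=pr_M-(p-1)b$ by (R2) and (R3). The same holds for $M_1'/M'$, so the two breaks agree.

Every finite Galois extension $M/K$ is a tamely ramified extension followed by a tower of such steps. Hence $\psi_{M/K}=\psi_{M'/K'}$ whenever $M\subseteq K[v]$ is Galois over $K$. By (R2), for $0<x\le v$ we have $G_K(x)\subseteq G_M$ if and only if $G_{K'}(x)\subseteq G_{M'}$. The case $x=0$ was noted above.
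\end{proof}

Informally, one ramification group determines all the larger ones.

\section{Restoration of the truncated ring of integers}\label{sec:ring}

We begin with a finite form of Theorem~\ref{thm:ab}. No bound on the integer $R$ below will be needed.

\begin{lemma}\label{lem:compact}
Let $k$ be a finite field, $E=k((t))$, and $n\ge2$. There is an integer $R\ge n$ such that every filtered automorphism of $G_E/G_E(R)$ acts on $U_E(1)/U_E(n)$ in the same way as some continuous automorphism of the field $E$.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:del}, $G_E/G_E(R)$ is a quotient of the absolute Galois group of a mixed-characteristic local field. So it is topologically finitely generated, and its filtered automorphisms form a profinite group $A_R$. The natural maps $A_{R+1}\to A_R$ are continuous, and so are the compatible actions on the finite group $U_E(1)/U_E(n)$.

The elements of $A_R$ that violate the assertion form a closed subset. If this subset were nonempty for every $R\ge n$, the inverse limit would contain a filtered automorphism of $G_E$ violating the assertion. Such an automorphism induces a filtered automorphism of $\Gal(E(p)/E)$, whose abelianization contains $U_E(1)$. This contradicts Theorem~\ref{thm:ab}.
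\end{proof}

\begin{lemma}[{cf.\ \cite[\S2.2]{Win}}]\label{lem:norm}
Let $M/F$ be cyclic and ramified of degree $p$ with break $b$, and let $n=\lceil(p-1)b/p\rceil$. Then the norm induces a ring isomorphism $\OO_M/\pp_M^n\to\OO_F/\pp_F^n$.
\end{lemma}

\begin{proof}
The group $\Gal(M/F)$ acts freely on its nonempty proper subsets. Expanding the product, we see that $\Nm(x+y)-\Nm(x)-\Nm(y)\in\Tr(\OO_M)$ for $x,y\in\OO_M$. By \cite[Chap.~V, \S3, Lemma~4]{Ser}, the ideal $\Tr(\OO_M)$ has exponent $\lfloor(p-1)(b+1)/p\rfloor=n$. So the norm defines a ring homomorphism $\OO_M\to\OO_F/\pp_F^n$. Its kernel is $\pp_M^n$, and the two quotient rings have the same order.
\end{proof}

\begin{proposition}\label{prop:ring}
Let $b$ be a positive integer prime to $p$, with $b<v$ and $b<pe_K/(p-1)$. Assume that $n=\lceil(p-1)b/p\rceil$ is at least $2$. Then there is a unique ring isomorphism
\[
f\colon\OO_K/\pp_K^n\to\OO_{K'}/\pp_{K'}^n
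\]
that agrees with $a_K$ on principal units.
\end{proposition}

\begin{proof}
\emph{Uniqueness.} The condition determines $f$ on $\pp_K/\pp_K^n$. For a uniformizer $\pi$, the relation $f(c\pi)=f(c)f(\pi)$ then determines the induced map on residue fields, since $n\ge2$. This determines $f$ on Teichm\"uller representatives, and hence everywhere.

\emph{Existence.} A field $F$ with $b<pe_F/(p-1)$ has a ramified cyclic extension of degree $p$ with break $b$ \cite[Chap.~III, \S2]{FV}. Choose a tower $K=M_0\subset M_1\subset\cdots$ in which every step is of this kind. Since $b<v$, induction with (R2) and (R3) shows that $M_j\subseteq K[v]$ and
\[
r_{M_j}=b+p^j(v-b).
\]
By Proposition~\ref{prop:filt}, every step of the tower $(M_j')$ also has break $b$. All these fields have residue field isomorphic to the residue field $k$ of $K$.

Let $R$ be given by Lemma~\ref{lem:compact} for $k$ and $n$. Choose $M=M_j$ with $r_M\ge R$ and $e_M>R$. Then $\OO_M/\pp_M^{R+1}$ and $\OO_{M'}/\pp_{M'}^{R+1}$ are both isomorphic to $k[t]/(t^{R+1})$. Fix such isomorphisms. Theorem~\ref{thm:del} and Proposition~\ref{prop:filt} give filtered isomorphisms
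\[
G_E/G_E(R)\cong G_M/G_M(R)\xrightarrow{\ \alpha\ }G_{M'}/G_{M'}(R)\cong G_E/G_E(R).
\]
Apply Lemma~\ref{lem:compact} to the composite. We obtain a ring isomorphism $f_M\colon\OO_M/\pp_M^n\to\OO_{M'}/\pp_{M'}^n$ that agrees with $a_M$ on principal units.

By Lemma~\ref{lem:norm}, the norms $\Nm_{M/K}$ and $\Nm_{M'/K'}$ induce ring isomorphisms of the truncations of length $n$. Put $f=\Nm_{M'/K'}\circ f_M\circ\Nm_{M/K}^{-1}$. Since $a_K\circ\Nm_{M/K}=\Nm_{M'/K'}\circ a_M$, this $f$ has the required property.
\end{proof}

Here $n\le e_K$, so the ring obtained is just $k[t]/(t^n)$. The information that we shall use is the compatibility of $f$ with $a_K$.

\section{Nilpotent quotients}\label{sec:nil}

This section is independent of \S\S\ref{sec:filt}--\ref{sec:ring}. For a quotient $\Gamma$ of $G_K$ and a real number $x\ge0$, we use the normalized notation
\[
\Gamma_x=\Gamma(xe_K).
\]
These groups are pro-$p$ for $x>0$, and their intersection is trivial.

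\subsection*{A uniform version of Sen's theorem}

As in \cite{Sen}, we start from class field theory for abelian sections.

\begin{lemma}\label{lem:abel}
Let $\Gamma$ be a quotient of $G_K$, let $y>0$, and put $D=[\Gamma_y,\Gamma_y]$. Then $\Gamma_{x+1}D=\Gamma_x^{\{p\}}D$ for all $x\ge y+2$.
\end{lemma}

\begin{proof}
We may assume that $\Gamma$ is finite. Let $M$ be the fixed field of $\Gamma_y$. For $x\ge y$, (R2) gives $\psi_{M/K}(xe_K)=\psi_{M/K}(ye_K)+(x-y)e_M$. By (R1), $\Gamma_xD/D$ is the image of $U_M(j)$ under the reciprocity map, where $j=\lceil\psi_{M/K}(xe_K)\rceil$. If $x\ge y+2$, then $j>e_M/(p-1)$, and so $U_M(j+e_M)=U_M(j)^p$.
\end{proof}

\begin{proposition}\label{prop:sen}
Let $\Gamma$ be a quotient of $G_K$ and let $x_0>0$. Assume that $H=\Gamma_{x_0}$ is nilpotent of class at most $c$, and put $x_c=x_0+2c^2+4c$. Then:
\begin{enumerate}[label=(\alph*)]
\item $\Gamma_{x+1}=\Gamma_x^{\{p\}}$ for all $x\ge x_c$;
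\item $[\Gamma_x,\Gamma_x]\subseteq\Gamma_{x+k}$ for all integers $k\ge1$ and all $x\ge x_c+ck$.
\end{enumerate}
\end{proposition}

\begin{proof}
We use induction on $c$. The case $c=0$ is trivial. Let $c\ge1$, and let $Z$ be the $c$-th term of the lower central series of $H$. It is central in $H$ and normal in $\Gamma$. By the induction hypothesis for $\Gamma/Z$,
\begin{equation}\label{eq:modZ}
\Gamma_{y+1}Z=\Gamma_y^{\{p\}}Z\qquad(y\ge x_{c-1}).
\end{equation}

We prove (b) in the larger range $x\ge x_{c-1}+ck$. Put $B=\Gamma_xZ/\Gamma_{x+k}$. By \eqref{eq:modZ}, the $p^k$-th power of every element of $B$ lies in the image of $Z$. Define $B_0=B$ and $B_{i+1}=[H,B_i]$, so that $B_c=1$. Let $X_i$ be the kernel of the conjugation action of $H$ on $B/B_i$. Then $X_1=H$, and every $X_i$ contains $Z$.

For $i\ge1$, the commutator defines a pairing
\[
X_i\times B\to B_i/B_{i+1}.
\]
It is bimultiplicative, because $H$ acts trivially on $B_i/B_{i+1}$. Its left kernel is $X_{i+1}$, and its right kernel contains the image of $Z$. Hence $X_i/X_{i+1}$ is abelian and killed by $p^k$. By \eqref{eq:modZ}, if $y\ge x_{c-1}$ and $\Gamma_y\subseteq X_i$, then $\Gamma_{y+k}\subseteq X_{i+1}$. Starting from $\Gamma_{x_{c-1}}\subseteq X_1$, we obtain $\Gamma_x\subseteq X_c$. So $\Gamma_x$ centralizes $B$, which gives (b).

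Now let $x\ge x_c=x_{c-1}+4c+2$. By what we have just proved, $[\Gamma_{x-2},\Gamma_{x-2}]\subseteq\Gamma_{x+2}$. Lemma~\ref{lem:abel} gives $\Gamma_{x+1}=\Gamma_x^{\{p\}}\Gamma_{x+2}$. Applying this at $x+1,x+2,\dots$ gives $\Gamma_{x+1}=\Gamma_x^{\{p\}}\Gamma_{x+j}$ for all $j\ge2$. This implies (a).
\end{proof}

Thus the group structure and a part of the filtration of bounded normalized length determine the whole filtration.

\subsection*{Lifting Deligne's isomorphism}

\begin{proposition}\label{prop:lift}
Let $\VV$ be as in Theorem~\ref{thm:nil}, and let $p$ be a prime number. There is an integer $N\ge3$ with the following property. Let $K$ and $K'$ be finite extensions of $\QQ_p$ with the same ramification index $e$. Assume that $\OO_K/p^{N+1}\cong\OO_{K'}/p^{N+1}$, and that $\chi(G_K)$ and $\chi(G_{K'})$ contain $1+p^3$. Then $G_K^\VV\cong G_{K'}^\VV$ as filtered profinite groups.
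\end{proposition}

\begin{proof}
\emph{Choice of $N$.} Let $d$ bound the derived length of the groups in $\VV$, and let $p^s$ be the $p$-part of $n$. Put
\[
x_0=1+d(s+2),\qquad x_c=x_0+2c^2+4c,\qquad\beta=c(s+3).
\]
Choose an integer $N\ge x_c+c(\beta+1)+\beta+2$.

Let $\Gamma=G_{K'}^\VV$ and $\Delta=\Gamma/\Gamma^{\{n\}}$. For $y>0$, the group $\Delta_y$ is killed by $p^s$, so Lemma~\ref{lem:abel} gives $\Delta_{y+s+2}\subseteq[\Delta_y,\Delta_y]$. Hence $\Delta_{x_0}=1$, that is, $\Gamma_{x_0}\subseteq\Gamma^{\{n\}}$. Therefore Proposition~\ref{prop:sen} applies to $\Gamma$, and likewise to $G_K^\VV$. The group $\Delta$ is finitely generated and solvable of finite exponent, hence finite. So $\Gamma^{\{n\}}$ is a finitely generated nilpotent profinite group, and all its subgroups are finitely generated.

\emph{The lifting step.} Theorem~\ref{thm:del} gives a surjection $\rho_N\colon G_K\to\Gamma/\Gamma_N$ that maps $G_K(xe)$ onto $\Gamma_x/\Gamma_N$ for all $x\le N$. Suppose that $\rho_j\colon G_K\to\Gamma/\Gamma_j$ is a homomorphism, with $j\ge N$. We claim that there is a homomorphism $\rho_{j+1}\colon G_K\to\Gamma/\Gamma_{j+1}$ congruent to $\rho_j$ modulo $\Gamma_{j-\beta}$.

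Put $A=\Gamma_{j-\beta}/\Gamma_{j+1}$. By Proposition~\ref{prop:sen}, $A$ is a finite abelian $p$-group and $p^\beta A=\Gamma_j/\Gamma_{j+1}$. The group $G_K$ acts on $A$ through $\rho_j$. The obstruction to the claim is a class in $H^2(G_K,A)$. Because $\rho_j$ exists, this class vanishes in
\[
H^2(G_K,A/p^\beta A)=H^2(G_K,A)/p^\beta H^2(G_K,A),
\]
where the equality holds because $G_K$ has $p$-cohomological dimension $2$. So it suffices to show that $p^\beta$ kills $H^2(G_K,A)$, or equivalently its dual $\Hom_{G_K}(A,\mu)$.

Choose $g_0\in G_K$ with $\chi(g_0)=1+p^3$, and put $g=g_0^n$. Then $g$ acts on $A$ through an element of $\Gamma^{\{n\}}$, and $A$ is a section of that nilpotent group. So $(g-1)^cA=0$. It follows that $(\chi(g)-1)^c$ kills $\Hom_{G_K}(A,\mu)$. This number has valuation $c(s+3)=\beta$, which proves the claim.

\emph{The limit.} The maps $\rho_j\bmod\Gamma_{j-\beta}$ are compatible. They define a homomorphism $G_K\to\Gamma$, which factors as $\rho\colon G_K^\VV\to\Gamma$. Put $t=N-\beta-1\ge x_c+1$. Then $\rho\equiv\rho_N$ modulo $\Gamma_{t+1}$, and $\Gamma_{t+1}=\Gamma_t^{\{p\}}\subseteq\Phi(\Gamma_t)$. Hence $\rho((G_K^\VV)_t)=\Gamma_t$. It follows that $\rho$ is surjective and that $\rho((G_K^\VV)_x)=\Gamma_x$ for all $x\le t$. By Proposition~\ref{prop:sen}(a) for both groups, this equality then holds for every $x$.

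By symmetry there is also a surjection $\Gamma\to G_K^\VV$. Since these groups are finitely generated, $\rho$ is an isomorphism.
\end{proof}

\section{Proofs of the main theorems}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:pi}]
We have $v=v'$ by Proposition~\ref{prop:filt}, and we use the notation of \S\ref{sec:filt}. Put $v_0=v-\kappa e_K>0$, and fix a prime $\ell>\max\{p,5\}$. Let $M\subseteq K[v_0]$ be a finite Galois extension of $K$ with $\ell\mid e_M$. Such fields form a directed set with union $K[v_0]$, since $K[v_0]$ contains all tamely ramified extensions of $K$.

\medskip\noindent\emph{Step 1: choice of a cyclotomic field.}
By (R2), $\psi_{M/K}$ has slope $e(M/K)$ on $[v_0,\infty)$. Hence $r_M>\kappa e_M$. Put
\[
u=\phi_{M/\QQ_p}\Bigl(\frac{e_M}{p-1}\Bigr),\qquad w=\phi_{M/\QQ_p}(r_M).
\]
By Lemma~\ref{lem:slope} and (R2),
\begin{equation}\label{eq:uw}
w>u+\varepsilon,\qquad G_{\QQ_p}(x)\subseteq G_M\quad\text{for all }x>u.
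\end{equation}
In particular $G_K(v)=G_M(r_M)=G_{\QQ_p}(w)$.

Let $m=\lceil w\rceil$, let $\zeta$ be a primitive $p^m$-th root of unity, and put
\[
B=\QQ_p(\zeta),\qquad F=M(\zeta),\qquad e=e(F/B).
\]
For $0<x\le m$, the image of $G_{\QQ_p}(x)$ in $\Gal(B/\QQ_p)=(\ZZ/p^m)^\times$ consists of the classes congruent to $1$ modulo $p^{\lceil x\rceil}$. So $G_{\QQ_p}(w)$ fixes $B$, and $F$ is a Galois extension of $K$ contained in $K[v]$. Since $\ell$ divides $e_F$ but not $e_B=p^{m-1}(p-1)$, we have $e\ge\ell\ge7$.

\medskip\noindent\emph{Step 2: the available precision.}
Let $h$ be the function on $[0,\infty)$ that equals $p^j$ at each integer $j$ and is linear between consecutive integers. It is strictly increasing, and $h(x+1)=p\,h(x)$. The description of the filtration in Step~1 gives $\psi_{B/\QQ_p}=h-1$ on $[0,m]$.

Put $u_B=h(u)-1$ and $X=e(u_B+1)=e\,h(u)\ge7$. By \eqref{eq:uw} and (R1),
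\begin{equation}\label{eq:uB}
G_B(x)\subseteq G_F\quad\text{for all }x>u_B.
\end{equation}
So $\psi_{F/B}$ has slope $e$ on $[u_B,\infty)$. By transitivity, $r_F=\psi_{F/\QQ_p}(w)=\psi_{F/B}(h(w)-1)$. Therefore
\[
r_F\ge e\bigl(h(w)-h(u)\bigr)>(p^\varepsilon-1)X,
\qquad
r_F<e\,p^m=\frac{pe_F}{p-1}.
\]
Choose an integer $b$ prime to $p$ with $r_F-2\le b<r_F$, and put $n=\lceil(p-1)b/p\rceil$. For every prime $p$ we have $(1-1/p)(p^\varepsilon-1)\ge4/3$. Hence
\begin{equation}\label{eq:n}
n>\tfrac43X-2>X=e(u_B+1).
\end{equation}
Proposition~\ref{prop:ring}, applied to the restriction of $\alpha$ to $\Pi_F[r_F]$, gives a unique ring isomorphism
\[
f\colon\OO_F/\pp_F^n\to\OO_{F'}/\pp_{F'}^n
\]
that agrees with $a_F$ on principal units.

\medskip\noindent\emph{Step 3: lifting to a field isomorphism.}
The root of unity $\zeta$ is a principal unit of $F$, and $a_F$ is an isomorphism of groups. So $\zeta'=a_F(\zeta)$ is a primitive $p^m$-th root of unity in the field $F'$. Regard $F'$ as an extension of $B$ by $\zeta\mapsto\zeta'$. It has the same degree and ramification index over $B$ as $F$. Since $\OO_B=\ZZ_p[\zeta]$ and $f(\zeta)=\zeta'$, the map $f$ is an isomorphism of $\OO_B$-algebras.

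By \eqref{eq:uB} and \eqref{eq:n}, Lemma~\ref{lem:kras} applies. It gives a unique $\QQ_p$-isomorphism $\theta_F\colon F\to F'$ with $\theta_F(\zeta)=\zeta'$ that agrees with $f$ modulo the ideal $\mathfrak a$ of that lemma.

\medskip\noindent\emph{Step 4: equivariance.}
Let $\sigma\in\Pi_K[v]$. By \eqref{eq:equiv}, the ring isomorphism $\alpha(\sigma)^{-1}f\sigma$ agrees with $a_F$ on principal units, so it equals $f$. Hence $\alpha(\sigma)^{-1}\theta_F\sigma$ agrees with $f$ modulo $\mathfrak a$. Since $\sigma\zeta$ is a power of $\zeta$, we also have
\[
\theta_F(\sigma\zeta)=a_F(\sigma\zeta)=\alpha(\sigma)\zeta'.
\]
By the uniqueness in Step~3, $\theta_F\sigma=\alpha(\sigma)\theta_F$ on $F$. Taking invariants gives $\theta_F(K)=K'$ and $\theta_F(M)=M'$.

\medskip\noindent\emph{Step 5: passage to the limit.}
The $\QQ_p$-isomorphisms $\theta\colon K^\alg\to K'^{\alg}$ with $\theta(K)=K'$ form a compact space, and each of them maps $K[v]$ onto $K'[v]$. Let $\Theta_M$ be the closed subset of those that satisfy $\theta\sigma=\alpha(\sigma)\theta$ on $M$ for all $\sigma$. It contains every extension of $\theta_F$, so it is nonempty. These sets decrease as $M$ grows. Any element of their intersection has the required property.
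\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
The map $\alpha$ induces an isomorphism $\Pi_K[v]\to\Pi_{K'}[v]$. Let $\theta$ be given by Theorem~\ref{thm:pi}. Then $\alpha(\sigma)$ and $\theta\sigma\theta^{-1}$ agree on $\theta(K[v-\kappa e_K])=K'[v-\kappa e_K]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nil}]
Let $N$ be given by Proposition~\ref{prop:lift}. For any $k>N$, apply that proposition to the $k-N$ fields of Example~\ref{ex:close}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:class}]
Suppose that $\VV$ contains all metabelian groups. Then $G_K^\VV$ and $G_K$ have the same filtered maximal metabelian quotient, and Theorem~\ref{thm:hy} applies.

Suppose that it does not. By a theorem of Kargapolov--Churkin \cite{KC} and Groves \cite{Gro}, every group $\Gamma$ in such a solvable variety has normal subgroups $T\subseteq H$ such that $H/T$ is nilpotent, while $T$ and $\Gamma/H$ have finite exponent. Apply this to the free group of $\VV$ of countably infinite rank. It is torsion-free, so $T=1$. Hence $\VV$ satisfies the hypothesis of Theorem~\ref{thm:nil}.
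\end{proof}

\appendix

\section{Non-geometric automorphisms that preserve a ramification group}

In this appendix we prove Theorem~\ref{thm:sharp}. Fix a finite extension $K\ne\QQ_p$ of $\QQ_p$ and a number $v>0$. Put
\[
G=G_K,\qquad R=G(v)\cap\ker\chi,\qquad N=\Phi(R).
\]
The groups $R$ and $N$ are normal pro-$p$ subgroups of $G$. We write $q$ for the natural map from $G$ to any of its quotients.

Let $N_0\subseteq N$ be normal in $G$. Call a homomorphism $f\colon G\to G/N_0$ \emph{admissible} if $f\equiv q$ modulo $N$ and
\[
f^*=q^*\colon H^2(G/N_0,\mu)\to H^2(G,\mu)=\QQ_p/\ZZ_p.
\]
The first condition implies that $f$ respects the action on $\mu$. It also implies that $f(R)=R/N_0$, so $f$ is surjective.

We first compute the effect of twisting by a cocycle. Let $N_1\subseteq N_0$ be normal in $G$, with $A=N_0/N_1$ finite and abelian. Put $Q_i=G/N_i$. Let $\xi\in H^2(Q_1,\mu)$ restrict trivially to $A$. The Hochschild--Serre spectral sequence attaches to $\xi$ a class
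\[
\eta(\xi)\in H^1(Q_0,\Hom(A,\mu)).
\]
This class depends additively on $\xi$, and vanishes exactly when $\xi$ is inflated from $Q_0$.

\begin{lemma}\label{lem:twist}
Let $f\colon G\to Q_1$ be a homomorphism congruent to $q$ modulo $N$, and let $z\colon G\to A$ be a $1$-cocycle for the action through $f$. Then, with a universal sign,
\[
(zf)^*\xi-f^*\xi=\pm\,z\cup f^*\eta(\xi).
\]
\end{lemma}

\begin{proof}
Let $S=A\rtimes Q_1$. Consider the homomorphisms $m,\pr\colon S\to Q_1$ and the $1$-cocycle $\iota\colon S\to A$ given by $m(a,g)=ag$, $\pr(a,g)=g$ and $\iota(a,g)=a$. A class in $H^2(S,\mu)$ that vanishes on both $A$ and $Q_1$ is determined by its Hochschild--Serre image in $H^1(Q_1,\Hom(A,\mu))$. The classes $m^*\xi-\pr^*\xi$ and $\iota\cup\pr^*\eta(\xi)$ vanish on $A$ and $Q_1$. Up to sign, both have the inflation of $\eta(\xi)$ as their image, so they agree up to sign. Pull back along $(z,f)\colon G\to S$.
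\end{proof}

\begin{lemma}\label{lem:adm}
Every admissible homomorphism $f\colon G\to G/N_0$ lifts to an automorphism of $G$.
\end{lemma}

\begin{proof}
Choose a chain $N_0\supset N_1\supset\cdots$ of normal subgroups of $G$, with trivial intersection, whose successive quotients are finite simple $\FF_p[G]$-modules. It suffices to lift $f$ to an admissible map to $Q_1=G/N_1$. Repeating this step gives a surjective endomorphism of $G$, which is an automorphism. Put $A=N_0/N_1$. The normal pro-$p$ group $R$ acts trivially on the simple module $A$, so $f$ and $q$ define the same action on $A$.

\emph{A lift exists.} Let $\gamma\in H^2(Q_0,A)$ be the class of the extension $Q_1$. Then $q^*\gamma=0$. For every $\lambda\in\Hom_G(A,\mu)$, admissibility gives
\[
\lambda_*f^*\gamma=f^*\lambda_*\gamma=q^*\lambda_*\gamma=0.
\]
By Tate duality $f^*\gamma=0$. So $f$ lifts to a homomorphism $f_1\colon G\to Q_1$.

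\emph{The lift can be made admissible.} Let $\xi\in H^2(Q_1,\mu)$. Its restriction to $R/N_1$ defines a central extension by $\mu$. Since $A$ is central in $R/N_1$, commutators in this extension give a bimultiplicative pairing $R/N_1\times A\to\mu$, with values killed by $p$. The pairing is trivial on $A\times A$, because $A\subseteq\Phi(R/N_1)$. So the extension is abelian over $A$, and it splits there since $\mu$ is divisible. Thus $\eta(\xi)$ is defined for every $\xi$.

The homomorphism $\xi\mapsto f_1^*\xi-q^*\xi$ vanishes on inflated classes, so it factors through $\eta$. Since $f$ is surjective, $f^*$ embeds $H^1(Q_0,\Hom(A,\mu))$ in $H^1(G,\Hom(A,\mu))$. By Tate duality there is a cocycle $z\colon G\to A$ with $f_1^*\xi-q^*\xi=z\cup f^*\eta(\xi)$ for all $\xi$. By Lemma~\ref{lem:twist}, either $zf_1$ or $z^{-1}f_1$ is admissible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
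(i) By class field theory, $\chi(G(v))$ is open in $\ZZ_p^\times$. Choose $g\in G(v)$ with $\chi(g)\ne1$. Since $[G,G(v)]\subseteq R$, the element $g$ is central in $G/R$, so it acts trivially on the cohomology of $G/R$. Hence $\chi(g)-1$ kills $H^1(G/R,\mu_{p^t})$ for every $t$. As $R/N$ is killed by $p$, the inflation-restriction sequence gives an integer $s\ge2$ such that $p^s$ kills $H^1(G/N,\mu_{p^t})$ for every $t$.

The image of $R$ in $G^\ab$ is the group of elements of $U_K(\lceil v\rceil)$ of norm $1$. It has $\ZZ_p$-rank $[K:\QQ_p]-1\ge1$. So there is a surjection $\lambda\colon G\to\ZZ_p$ with $\lambda(N)=p^a\ZZ_p$ for some integer $a$. Choose $t$ with $p^{t-s}>[K:\QQ_p]$, and put $N_1=N\cap\lambda^{-1}(p^{a+t}\ZZ_p)$. The group $A=N/N_1$ is central in $G/N_1$, and $\lambda$ identifies it with $p^a\ZZ_p/p^{a+t}\ZZ_p$. Since $A$ is cyclic, $H^2(A,\mu)=0$.

Let $z=p^s\cdot(p^a\lambda)\in\Hom(G,A)$. By Lemma~\ref{lem:twist} with $N_0=N$, and by the choice of $s$, the map $zq\colon G\to G/N_1$ is admissible. By Lemma~\ref{lem:adm} it lifts to an automorphism $\alpha$ of $G$. This automorphism is the identity modulo $N\subseteq G(v)$, and
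\[
\lambda\circ\alpha\equiv(1+p^{a+s})\lambda\pmod{p^{a+t}}.
\]
So $\alpha$ acts on $G^\ab$ with order at least $p^{t-s}>[K:\QQ_p]$. A geometric automorphism acts on $G^\ab$ through an automorphism of $K$, so its order there is at most $[K:\QQ_p]$. Hence $\alpha$ is not geometric.

(ii) Fix one $\alpha$ as in (i). For a finite extension $M/K$, define $M'$ by $G_{M'}=\alpha(G_M)$, and let $d(M)$ be the exponent of the different of $M/\QQ_p$. Suppose that $d(M)=d(M')$ for all $M$. By (R3), corresponding ramified cyclic steps of degree $p$ would have equal breaks. Then $\alpha$ would be filtered, as in the last paragraph of the proof of Proposition~\ref{prop:filt}. This contradicts Theorem~\ref{thm:moc}. So we can fix $M$ with $d(M)\ne d(M')$.

Since $\alpha$ preserves $G(x)$ for all $x\le v$, the definition of $\psi$ gives $\psi_{M/K}(v)=\psi_{M'/K}(v)$. Write this number as $\delta e_M$, where $\delta>0$. Let $L/M$ be totally and tamely ramified of any degree $j$. Then so is $L'/M'$. By (R1) and (R3), $\alpha$ maps $G_L(\delta e_L)=G_L\cap G(v)$ onto $G_{L'}(\delta e_{L'})$. Finally,
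\[
d(L)=j\,d(M)+j-1\ne j\,d(M')+j-1=d(L'),
\]
so $L\not\cong L'$.
\end{proof}

\end{document}
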